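\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\overline{\partial}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A direct proof of spectral convergence]{Spectral convergence for non-singular Lagrangian fibrations --- a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hattori and Yamashita determined the spectral limit of the $\delb$-Laplacians of a prequantum line bundle when K\"ahler polarizations degenerate to a non-singular real polarization. We give a short proof of their theorem by Fourier series and one integration by parts, with no use of Gromov-Hausdorff limits or curvature bounds. The proof also removes their semiflatness hypothesis and gives convergence of the resolvents in norm, with a rate.
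\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper gives an elementary proof of the main theorem of Hattori and Yamashita \cite{HY}.

Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n$, and let $(L,\nabla,h)$ be a prequantum line bundle, so that the unitary connection $\nabla$ has curvature $-\ii\omega$. Fix an integer $k\ge1$. There are two classical ways of extracting a quantum Hilbert space from $L^k$. An $\omega$-compatible complex structure $J$, or K\"ahler polarization, yields the space $H^0(X_J,L^k)$. A Lagrangian fibration $\mu\colon X\to B$, or real polarization, yields one state for each fiber on which $L^k$ has a nonzero parallel section. These are the Bohr-Sommerfeld fibers of level $k$, and we write $B_k\subset B$ for their image.

For a non-singular fibration, $\#B_k$ is the Riemann-Roch number of $L^k$, by work of Andersen \cite{An} and of Fujita, Furuta and Yoshida \cite{FFY}. To compare the two spaces themselves, one lets complex structures $J_s$ degenerate to the real polarization as $s\to0$. Holomorphic sections then concentrate on the Bohr-Sommerfeld fibers. This was proved for abelian varieties by Baier, Mour\~ao and Nunes \cite{BMN}, for toric varieties by Baier, Florentino, Mour\~ao and Nunes \cite{BFMN}, and for adiabatic limits of non-singular fibrations by Yoshida \cite{Yo}. Hattori and Yamashita \cite{HY} found the limit of the entire spectrum of the $\delb$-Laplacian $\Delta^k_{\delb_{J_s}}$ on sections of $L^k$.

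We turn to the statements. The limit is built from the Gaussian space and its Laplacian,
\[
H^k:=L^2(\R^n,e^{-k|z|^2}dz)\otimes\C,\qquad
\Delta^k_{\R^n}:=\sum_{j=1}^n\Big(-\frac{\del^2}{\del z_j^2}+2kz_j\frac{\del}{\del z_j}\Big).
\]
Our hypothesis on $\{J_s\}$ is the condition $\spadesuit$ of \cite{HY}, recalled in Subsection \ref{sub:local}. It asks that the polarizations reach the real one smoothly and with positive first derivative.

\begin{thm}\label{thm:main}
Let $(X,\omega,L,\nabla,h)$ and $k$ be as above, and let $\mu\colon X\to B$ be a non-singular Lagrangian fibration. For every family $\{J_s\}$ of $\omega$-compatible complex structures satisfying $\spadesuit$,
\[
\big(L^2(X,L^k),\Delta^k_{\delb_{J_s}}\big)\xrightarrow{s\to0}
\bigoplus_{b\in B_k}\Big(H^k,\frac12\Delta^k_{\R^n}\Big)
\]
compactly in the sense of Kuwae and Shioya \cite{KS}.
\end{thm}

Theorem 1.1 of \cite{HY} is the case of asymptotically semiflat families, which by definition satisfy $\spadesuit$ and one further condition. Our proof also estimates the eigenvalues. List the eigenvalues of $\Delta^k_{\delb_{J_s}}$ with multiplicity as $\lambda_s^1\le\lambda_s^2\le\cdots$, and those of the limit as $\lambda_0^1\le\lambda_0^2\le\cdots$. The second list consists of the numbers $kd$, $d\in\Z_{\ge0}$, each repeated $\#B_k\binom{d+n-1}{d}$ times.

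\begin{cor}\label{cor:eig}
In the situation of Theorem \ref{thm:main}, $\lambda_s^j=\lambda_0^j+O(\sqrt s)$ for every $j$.
\end{cor}

The proof in \cite{HY} takes place on the circle bundle of $L$. It uses Hattori's computation of the equivariant measured Gromov-Hausdorff limits of that bundle and his criterion for a lower Ricci bound \cite{Ha}, the spectral theory of Ricci limit spaces \cite{CC,KS}, Honda's Rellich theorem for varying spaces \cite{Ho}, and a localization argument. The sequels on toric manifolds \cite{HYtoric} and $K3$ surfaces \cite{HaK3} also go through limits of circle bundles. We stay on $X$ and compare the two resolvents directly. Integrability enters only through a closedness condition $\clubsuit$ on the Bohr-Sommerfeld fibers, stated in Subsection \ref{sub:local}, so we allow almost complex structures.

\begin{thm}\label{thm:res}
Let $\{J_s\}$ be a family of $\omega$-compatible almost complex structures satisfying $\spadesuit$ and $\clubsuit$. Write $\Delta_s=\Delta^k_{\delb_{J_s}}$ and $\Delta_0=\bigoplus_{b\in B_k}\frac12\Delta^k_{\R^n}$, and let $\Phi_s$ be the partial isometries \eqref{eq:Phi}. There is a constant $C$ such that, for small $s$,
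\begin{equation}\label{eq:res}
\big\|(\Delta_s+1)^{-1}-\Phi_s(\Delta_0+1)^{-1}\Phi_s^*\big\|\le C\sqrt s.
\end{equation}
Moreover, the conclusions of Theorem \ref{thm:main} and Corollary \ref{cor:eig} hold.
\end{thm}

The proof consists of two estimates. By Parseval's identity, a section of bounded energy is within $O(\sqrt s)$ of its zeroth Fourier mode near the Bohr-Sommerfeld fibers (Proposition \ref{prop:loc}). On that mode, an explicit test section identifies the operator with a harmonic oscillator (Proposition \ref{prop:test}).

The first estimate is the Fourier computation of \cite[Proposition 4.2]{HY}, with the zeroth mode kept apart. Hattori and Yamashita attribute the idea of such a localization to \cite{FFY}. Rescaling to an oscillator is the harmonic approximation of semiclassical analysis \cite{Si}. The test section is a first-order corrector, as in periodic homogenization \cite{BLP,ZP}, and the passage from quadratic forms to resolvents follows Post \cite{Po}. Our contribution is to observe that $\clubsuit$ gives the corrector in closed form, and that these two estimates are all that the theorem requires.

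Section \ref{sec:set} fixes coordinates and describes the limit operator, and Section \ref{sec:conv} defines the convergence. The results above are proved in Section \ref{sec:proof}. The last two sections are supplements. Section \ref{sec:quant} deduces the convergence of quantum Hilbert spaces. Section \ref{sec:ex} discusses examples and recovers the almost K\"ahler version of the theorem in \cite{HY}.

\section{Settings}\label{sec:set}
We use the measure $(2\pi)^{-n}\omega^n/n!$ on $X$. Up to the constant factor, it is the Riemannian measure of every compatible metric, so $\HH:=L^2(X,L^k)$ does not depend on $s$. The connection on $L^k$ is again written $\nabla$. The parameter $s\le1$ is always small, and $C$ denotes constants independent of $s$ and of the sections and functions being estimated.

\subsection{Almost complex structures}
For an $\omega$-compatible almost complex structure $J_s$, put $g_s=\omega(\cdot,J_s\cdot)$. A subscript $s$ marks norms and inner products that use $g_s$. Put $\delb f=(\nabla f)^{0,1}$ and $\Delta_s=\Delta^k_{\delb_{J_s}}=\delb^*\delb$. We need the standard identity
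\begin{equation}\label{eq:BK}
\|\nabla f\|_s^2=2\|\delb f\|_s^2+nk\|f\|^2,
\end{equation}
which does not require integrability. Indeed, $\ii\nabla f\wedge\overline{\nabla f}=k|f|^2\omega-\ii\,d(\bar f\nabla f)$. Wedging with $\omega^{n-1}/(n-1)!$ and integrating gives $\|(\nabla f)^{1,0}\|_s^2-\|\delb f\|_s^2=nk\|f\|^2$. In particular $2\Delta_s=\nabla^*\nabla-nk$ is elliptic.

\subsection{Bohr-Sommerfeld fibers}
As in \cite{HY}, the fibration $\mu$ is a surjective submersion with connected Lagrangian fibers. Over a small ball $U\subset B$ there are action-angle coordinates $(x,\theta)\in U\times T^n$, where $T^n=(\R/2\pi\Z)^n$, in which $\mu=x$ and $\omega=\sum dx_j\wedge d\theta^j$ (see \cite{Du}). We always take charts that are relatively compact in larger charts.

The bundle $L^k$ is trivial on $U\times T^n$, since $\omega$ is exact there and $H^2(T^n;\Z)$ has no torsion. In a unitary frame, its connection form is $-\ii k\,x\cdot d\theta$ plus a closed form. A change of frame removes the exact part of this closed form, and a translation of $x$ removes the rest. We may therefore assume
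\begin{equation}\label{eq:conn}
\nabla=d-\ii k\,x\cdot d\theta.
\end{equation}
Then $B_k\cap U=\{x;\ kx\in\Z^n\}$, so $B_k$ is finite. Multiplying the frame by $e^{\ii m\cdot\theta}$, $m\in\Z^n$, and translating again, we can center such a chart at any $b\in B_k$, so that $x(b)=0$. Fix these centered charts. Choose $0<r\le1/(2k)$ so that they contain the balls $\{|x|\le2r\}$ and these balls are disjoint in $B$. Put $U_b=\{|x|<r\}$.

\subsection{Polarizations and their local descriptions}\label{sub:local}
We regard $\del_x$ and $\del_\theta$ as columns of $n$ vector fields. In coordinates, the hypothesis of \cite[Subsections 2.3 and 2.4]{HY} reads as follows.
\begin{itemize}
\item[$\spadesuit$] In each action-angle chart and for small $s$, the bundle $T^{1,0}_{J_s}X$ is spanned by the components of
\[
Z=\del_\theta+sA(s,x,\theta)\,\del_x,
\]
where the complex symmetric matrix $A$ is smooth up to $s=0$, and $Q:=\im A$ is positive definite, also at $s=0$.
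\end{itemize}
Our $sA$ is the matrix called $A$ in \cite{HY}. The family is \emph{asymptotically semiflat} if $Q(0,x,\theta)$ does not depend on $\theta$. We do not assume this.

Since $g_s(Z_j,\bar Z_l)=-\ii\omega(Z_j,\bar Z_l)=2sQ_{jl}$, we have pointwise
\begin{equation}\label{eq:dbar}
|\delb f|_s^2=\frac1{2s}\,\nabla_{\bar Z}f\cdot Q^{-1}\overline{\nabla_{\bar Z}f},
\qquad \nabla_{\bar Z}=\del_\theta+s\bar A\del_x-\ii kx.
\end{equation}
Also, the fields $\del_x=(2\ii sQ)^{-1}(Z-\bar Z)$ have length $O(1/\sqrt s)$, and the fields $\del_\theta=Z-sA\del_x$ have length $O(\sqrt s)$. Hence
\begin{equation}\label{eq:coer}
s|\del_xf|^2+s^{-1}|(\del_\theta-\ii kx)f|^2\le C|\nabla f|_s^2.
\end{equation}

In the chart centered at $b\in B_k$, put $A^b(\theta)=A(0,0,\theta)$ and $Q^b=\im A^b$. Our second condition is the following.
\begin{itemize}
\item[$\clubsuit$] For each $b\in B_k$ and each $l$, the form $\sum_jA^b_{jl}\,d\theta^j$ on $T^n$ is closed.
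\end{itemize}

\begin{lem}\label{lem:closed}
A family of integrable complex structures satisfying $\spadesuit$ satisfies $\clubsuit$.
\end{lem}
\begin{proof}
The bracket $[Z_j,Z_p]$ is of type $(1,0)$ and has no $\del_\theta$-component, so it is zero. Its $\del_{x_l}$-component is $s(\del_{\theta^j}A_{pl}-\del_{\theta^p}A_{jl})+O(s^2)$. Divide by $s$ and let $s\to0$.
\end{proof}

We assume $\spadesuit$ and $\clubsuit$ until the end of Section \ref{sec:proof}. Fix $b\in B_k$, let $M$ be the mean of $A^b$ over $T^n$, and put $N=\im M>0$. A closed $1$-form on $T^n$ whose coefficients have mean zero is exact. So there is a smooth map $w\colon T^n\to\C^n$ with
\begin{equation}\label{eq:w}
\del_{\theta^j}w_l=A^b_{jl}-M_{jl}.
\end{equation}

\subsection{The structure of the limit operator}
On $\R^n$ with coordinate $y$, consider the following operator from functions to $\C^n$-valued functions, and its formal adjoint:
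\[
a\varphi=\bar M\del_y\varphi-\ii ky\varphi,\qquad
a^*v=\ii k\,y\cdot v-\sum_{j,l}M_{jl}\del_{y_l}v_j.
\]
The matrix $\Theta:=MN^{-1}\bar M=N+(\re M)N^{-1}(\re M)$ is real and positive definite. Thus $M$ is invertible, and $\bar M^{-1}=\Theta^{-1}MN^{-1}$ has imaginary part $\Theta^{-1}$. It follows that
\[
(W_bp)(y):=(\det\Theta)^{-1/4}\,e^{\ii k\,y\cdot\bar M^{-1}y/2}\,p(\Theta^{-1/2}y)
\]
defines a unitary map $W_b\colon H^k\to L^2(\R^n)$. We use these maps to identify $\bigoplus_bH^k$ with
\[
\HH_0:=\bigoplus_{b\in B_k}L^2(\R^n),
\]
so that $\Delta_0$ acts on the summand of $b$ as $\frac12W_b\Delta^k_{\R^n}W_b^{-1}$. Let $\DD_b$ be the image of the polynomials under $W_b$, and put $\DD=\bigoplus_b\DD_b$. The Hermite polynomials form an eigenbasis of $\Delta^k_{\R^n}$, so $(\Delta_0+1)\DD=\DD$ is dense in $\HH_0$.

\begin{lem}\label{lem:osc}
For $\varphi\in\DD_b$ we have $2\Delta_0\varphi=a^*N^{-1}a\varphi$ and
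\[
\|\varphi\|_{(2)}:=\sum_{|\alpha|+|\beta|\le2}\|y^\alpha\del_y^\beta\varphi\|\le C\|(\Delta_0+1)\varphi\|.
\]
\end{lem}
\begin{proof}
The adjoint of $\del_{z_j}$ in $H^k$ is $\del_{z_j}^*=2kz_j-\del_{z_j}$, and $\Delta^k_{\R^n}=\sum_j\del_{z_j}^*\del_{z_j}$. Differentiation gives $aW_b=\bar M\Theta^{-1/2}W_b\del_z$. The first claim follows because $\Theta^{-1/2}MN^{-1}\bar M\Theta^{-1/2}=1$.

Under $W_b$, each $y_l$ and each $\del_{y_l}$ corresponds to a linear combination of the $\del_{z_j}$ and $\del^*_{z_j}$. The orthonormal Hermite polynomials $p_\nu$, $\nu\in\Z^n_{\ge0}$, have eigenvalues $2k|\nu|$ and satisfy
\[
\del_{z_j}p_\nu=\sqrt{2k\nu_j}\,p_{\nu-e_j},\qquad
\del^*_{z_j}p_\nu=\sqrt{2k(\nu_j+1)}\,p_{\nu+e_j}.
\]
So a product of at most two of these operators sends the $p_\nu$ to mutually orthogonal vectors of norm at most $2k(|\nu|+2)$. This proves the estimate.
\end{proof}

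\section{Spectral convergence}\label{sec:conv}
For $\varphi=(\varphi_b)_b\in\HH_0$, define $\Phi_s\varphi\in\HH$ in the centered charts and frames by
\begin{equation}\label{eq:Phi}
\Phi_s\varphi=
\begin{cases}
s^{-n/4}\varphi_b(x/\sqrt s)&\text{on }\mu^{-1}(U_b),\ b\in B_k,\\
0&\text{elsewhere.}
\end{cases}
\end{equation}
This is a partial isometry. The projection $\Phi_s^*\Phi_s$ is restriction to $\{|y|<r/\sqrt s\}$, so $\|\Phi_s\varphi\|\to\|\varphi\|$ for every $\varphi$. In the language of \cite{KS}, the maps $\Phi_s$ make $\HH$ converge to $\HH_0$. The other projection,
\[
\Pi:=\Phi_s\Phi_s^*,
\]
does not depend on $s$. It takes the mean in $\theta$ over each $U_b$, and is zero over the rest of $B$.

We recall the definitions of Kuwae and Shioya, in the form used in \cite[Subsection 3.1]{HY}. They phrase (1) through a net approximating $\varphi$. As $\|\Phi_s\|\le1$, the triangle inequality reduces their condition to the one below.

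\begin{dfn}\label{dfn:KS}
Let $f_s\in\HH$ and $\varphi\in\HH_0$.
\begin{enumerate}
\item $f_s\to\varphi$ \emph{strongly} if $\|f_s-\Phi_s\varphi\|\to0$.
\item $f_s\to\varphi$ \emph{weakly} if $\langle f_s,f_s'\rangle\to\langle\varphi,\varphi'\rangle$ whenever $f_s'\to\varphi'$ strongly.
\item $(\HH,\Delta_s)\to(\HH_0,\Delta_0)$ \emph{compactly} if the following holds for all real $\lambda<\lambda'$ that are not eigenvalues of $\Delta_0$. With $E_s$ the spectral projection of $\Delta_s$ for $(\lambda,\lambda']$, we have $E_sf_s\to E_0\varphi$ strongly whenever $f_s\to\varphi$ weakly.
\end{enumerate}
\end{dfn}

A weakly convergent family is bounded as $s\to0$. Otherwise, along some sequence, $f_s/\|f_s\|^2$ would tend strongly to $0$ while its inner product with $f_s$ stayed equal to $1$.

\section{The compact spectral convergence}\label{sec:proof}
We prove the two estimates described in the introduction and then combine them.

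\subsection{Localization to Bohr-Sommerfeld fibers}

\begin{prop}\label{prop:loc}
Every $f\in\Gamma(L^k)$ satisfies $\|f-\Pi f\|\le C\sqrt s\,\|\nabla f\|_s$.
\end{prop}
\begin{proof}
In a chart with \eqref{eq:conn}, write $f=\sum_{m\in\Z^n}f_m(x)e^{\ii m\cdot\theta}$. By \eqref{eq:coer} and Parseval's identity,
\[
\sum_m|m-kx|^2|f_m(x)|^2\le Cs\int_{T^n}|\nabla f|_s^2\,d\theta.
\]
Over $U_b$, the section $f-\Pi f$ consists of the modes $m\ne0$, for which $|m-kx|\ge1/2$. The set $B\setminus\bigcup_bU_b$ is compact and misses $B_k$. It is therefore covered by finitely many charts on which $|m-kx|$ has a positive lower bound, uniformly in $m$. Integrating in $x$ proves the claim.
\end{proof}

\subsection{A local estimate}

\begin{prop}\label{prop:test}
Let $\varphi\in\DD$ satisfy $\|(\Delta_0+1)\varphi\|\le1$. For each small $s$ there is $u\in\Gamma(L^k)$ such that $\|u-\Phi_s\varphi\|\le C\sqrt s$ and
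\[
\big|\langle\delb f,\delb u\rangle_s-\langle f,\Phi_s\Delta_0\varphi\rangle\big|\le C\sqrt s\,\|\nabla f\|_s
\qquad\text{for all }f\in\Gamma(L^k).
\]
\end{prop}
\begin{proof}
Since $B_k$ is finite, we may assume $\varphi\in\DD_b$. We work over $\{|x|<2r\}$, put $y=x/\sqrt s$, and represent a section $f$ by the function $s^{n/4}f(\sqrt s\,y,\theta)$. This preserves $L^2$-norms if $T^n$ is given mass one, and it turns $\Phi_s$ into restriction to $\{|y|<r/\sqrt s\}$. By \eqref{eq:dbar}, for $u$ supported in the chart,
\begin{equation}\label{eq:form}
2\langle\delb f,\delb u\rangle_s=\langle Df,Q^{-1}Du\rangle,\qquad
D:=s^{-1/2}\del_\theta+\bar A\del_y-\ii ky.
\end{equation}
From \eqref{eq:coer} and the smoothness of $A$ we get
\begin{equation}\label{eq:bounds}
\|Df\|+\|\del_yf\|\le C\|\nabla f\|_s,\qquad |A-A^b|\le C\sqrt s\,(1+|y|).
\end{equation}

Fix $\chi\in C_c^\infty(\{|x|<2r\})$ equal to $1$ on $U_b$. With $w$ as in \eqref{eq:w}, define
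\begin{gather*}
\psi=\chi(\sqrt s\,y)\varphi,\qquad v=N^{-1}a\psi,\\
u=\psi+\sqrt s\,\zeta,\qquad\text{where}\quad \zeta=(\im w)\cdot v-\bar w\cdot\del_y\psi.
\end{gather*}
Lemma \ref{lem:osc} and the Leibniz rule give $\|\psi\|_{(2)}\le C$. Hence $\del_y\psi$, $v$ and $\zeta$ are bounded in $L^2$, and they remain so after one multiplication by $y_j$ or one derivative $\del_{y_j}$. The function $\psi-\Phi_s\varphi$ vanishes for $|y|<r/\sqrt s$, so
\[
\|u-\Phi_s\varphi\|\le\sqrt s\,\big(r^{-1}\big\||y|\psi\big\|+\|\zeta\|\big)\le C\sqrt s.
\]

The corrector $\zeta$ is chosen to make $Q^{-1}Du$ nearly independent of $\theta$. By \eqref{eq:w},
\[
\del_\theta\zeta=(Q^b-N)v-(\bar A^b-\bar M)\del_y\psi=Q^bv-(\bar A^b\del_y-\ii ky)\psi.
\]
Therefore
\[
Du-Qv=(Q^b-Q)v+(\bar A-\bar A^b)\del_y\psi+\sqrt s\,(\bar A\del_y-\ii ky)\zeta,
\]
and by \eqref{eq:bounds} each term on the right has norm at most $C\sqrt s$.

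Write $\approx$ for equality up to an error of at most $C\sqrt s\,\|\nabla f\|_s$. By \eqref{eq:form} and \eqref{eq:bounds},
\[
2\langle\delb f,\delb u\rangle_s\approx\langle Df,v\rangle
\approx\big\langle(s^{-1/2}\del_\theta+\bar A^b\del_y-\ii ky)f,\,v\big\rangle=\langle f,\rho\rangle,
\]
where $\rho=\ii k\,y\cdot v-\sum_{j,l}A^b_{jl}\del_{y_l}v_j$. The last step is an integration by parts. The term with $s^{-1/2}$ disappears because $v$ does not depend on $\theta$.

Finally, $\|\rho\|\le C$, and the mean of $\rho$ in $\theta$ is $a^*v=a^*N^{-1}a\psi$. Over $U_b$ this mean equals $2\Delta_0\varphi$ by Lemma \ref{lem:osc}, so $\Pi\rho=2\Phi_s\Delta_0\varphi$. Proposition \ref{prop:loc} now gives
\[
\langle f,\rho\rangle\approx\langle\Pi f,\rho\rangle=2\langle f,\Phi_s\Delta_0\varphi\rangle.\qedhere
\]
\end{proof}

\subsection{Convergence of the resolvents}

\begin{proof}[Proof of Theorem \ref{thm:res}]
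Put $R_s=(\Delta_s+1)^{-1}$ for $s\ge0$. Let $\eta\in\Gamma(L^k)$ satisfy $\|\eta\|\le1$, and put $f=R_s\eta\in\Gamma(L^k)$. Then $\|\delb f\|_s^2+\|f\|^2=\langle\eta,f\rangle\le1$, so $\|\nabla f\|_s\le C$ by \eqref{eq:BK}. Proposition \ref{prop:loc} thus shows
\[
\|R_s(1-\Pi)\|=\|(1-\Pi)R_s\|\le C\sqrt s.
\]
For $\varphi$ and $u$ as in Proposition \ref{prop:test}, the identity $\langle\eta,u\rangle=\langle\delb f,\delb u\rangle_s+\langle f,u\rangle$ yields
\[
\big|\langle\eta,\Phi_s\varphi\rangle-\langle R_s\eta,\Phi_s(\Delta_0+1)\varphi\rangle\big|\le C\sqrt s.
\]
By density, $\|R_s\Phi_s-\Phi_sR_0\|\le C\sqrt s$. Now \eqref{eq:res} follows from
\[
R_s-\Phi_sR_0\Phi_s^*=R_s(1-\Pi)+(R_s\Phi_s-\Phi_sR_0)\Phi_s^*.
\]

The remaining assertions are formal consequences. Complete $\Phi_s$ to an isometry $V_s\colon\HH_0\to\HH$ by embedding $\ker\Phi_s$ isometrically in the infinite-dimensional space $\ker\Pi$. Then $\|(V_s-\Phi_s)\varphi\|$ is the norm of $\varphi$ on $\{|y|\ge r/\sqrt s\}$. So $V_s-\Phi_s$ tends to $0$ on every vector, and $\|(V_s-\Phi_s)R_0\|\le C\sqrt s$ by Lemma \ref{lem:osc}. Consequently
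\begin{equation}\label{eq:V}
\|R_s-V_sR_0V_s^*\|\le C\sqrt s.
\end{equation}
Both operators here are compact and nonnegative, and the second has the same nonzero eigenvalues as $R_0$. The min-max principle gives
\begin{equation}\label{eq:minmax}
\big|(1+\lambda_s^j)^{-1}-(1+\lambda_0^j)^{-1}\big|\le C\sqrt s\qquad\text{for all }j,
\end{equation}
and hence $\lambda_s^j=\lambda_0^j+O(\sqrt s)$.

Let $E_s$ be as in Definition \ref{dfn:KS} (3). By \eqref{eq:minmax}, the spectrum of $\Delta_s$ avoids fixed neighborhoods of $\lambda$ and $\lambda'$ for small $s\ge0$. So $E_s=F(R_s)$ for a single continuous function $F$ on $[0,1]$ with $F(0)=0$. Approximating $F$ uniformly by polynomials without constant term, we get $\|E_s-V_sE_0V_s^*\|\to0$ from \eqref{eq:V}. Now suppose $f_s\to\varphi$ weakly. Then $f_s$ is bounded, and $V_s^*f_s\to\varphi$ weakly in $\HH_0$, because $V_s\varphi'\to\varphi'$ strongly for every $\varphi'$. Since $E_0$ has finite rank,
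\[
E_sf_s=V_sE_0V_s^*f_s+o(1)=V_sE_0\varphi+o(1)=\Phi_sE_0\varphi+o(1)
\]
in norm. This is the compact convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:eig}]
Lemma \ref{lem:closed} shows that Theorem \ref{thm:res} applies.
\end{proof}

\section{Convergence of quantum Hilbert spaces}\label{sec:quant}
Theorem \ref{thm:main} alone does not say that the eigenvalues tending to $0$ are equal to $0$. Hattori and Yamashita prove this for large $k$ \cite[Theorem 6.1]{HY}, and they recover from it the formula
\begin{equation}\label{eq:RR}
RR(X,L^k)=\#B_k
\end{equation}
for the Riemann-Roch number. By \cite{An,FFY}, this formula holds for every non-singular Lagrangian fibration of a closed prequantized manifold. Taking it as known, we can treat all $k$.

\begin{cor}
In the situation of Theorem \ref{thm:main}, let $P_s$ and $P_0$ be the orthogonal projections onto $H^0(X_{J_s},L^k)$ and $\ker\Delta_0$. For every $k\ge1$, we have $P_s\to P_0$ compactly. That is, $P_sf_s\to P_0\varphi$ strongly whenever $f_s\to\varphi$ weakly.
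\end{cor}
\begin{proof}
As $\ker d\mu$ is Lagrangian, $(TX,J_s)\cong\ker d\mu\otimes\C$, so $2c_1(X)=0$. The real first Chern class of $L^k\otimes K_X^{-1}$ is therefore the K\"ahler class $k[\omega]/2\pi$, and this bundle is positive. Kodaira vanishing and \eqref{eq:RR} give $\dim H^0(X_{J_s},L^k)=\#B_k$. By Corollary \ref{cor:eig}, for small $s\ge0$ the spectral projection of $\Delta_s$ for $(-1,k/2]$ has rank $\#B_k$, so it equals $P_s$. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{A K\"ahler family that is not semiflat}
Take $X=(\R/\Z)\times(\R/2\pi\Z)$ with $\omega=dx\wedge d\theta$, and take $A=\ii q(\theta)$ for a nonconstant positive smooth function $q$. The metric $g_s=sq\,d\theta^2+(sq)^{-1}dx^2$ has Gauss curvature $-(1/q)''/(2s)$, which is not bounded below as $s\to0$. This family is excluded in \cite{HY}, but Theorem \ref{thm:main} applies to it.

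\subsection{Almost K\"ahler families}
Theorem 4.8 of \cite{HY} treats the operator $\nabla^*\nabla-nk$ for asymptotically semiflat almost complex structures with a uniform lower Ricci bound. Theorem 1.3 there is the same statement written on the circle bundle. By \eqref{eq:BK} this operator is $2\Delta_s$. Both results thus follow from our Theorem \ref{thm:res} and the next proposition, again without semiflatness.

\begin{prop}
If $\{J_s\}$ satisfies $\spadesuit$ and $\mathrm{Ric}_{g_s}\ge\kappa g_s$ for a constant $\kappa$, then it satisfies $\clubsuit$.
\end{prop}
\begin{proof}
In the chart centered at $b$, put $x=s\xi$. Then $s^{-1}\omega=\omega':=\sum d\xi_j\wedge d\theta^j$ and $Z=\del_\theta+A(s,s\xi,\theta)\del_\xi$. So $(J_s,s^{-1}g_s)$ converges smoothly on compact subsets of $\R^n\times T^n$ to the $\omega'$-compatible structure $(J',g')$ with $(1,0)$-frame $Z'=\del_\theta+A^b(\theta)\del_\xi$. The Ricci tensor of $s^{-1}g_s$ is at least $s\kappa\cdot s^{-1}g_s$, so $\mathrm{Ric}_{g'}\ge0$.

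The limit is invariant under translations in $\xi$, so it descends to the torus $(\R/\Z)^n\times T^n$. By Bochner's theorem \cite{Bo}, harmonic $1$-forms on a closed manifold with $\mathrm{Ric}\ge0$ are parallel. As the first Betti number is $2n$, they provide a parallel coframe, in which the Hodge Laplacian acts coefficientwise. The form $\omega'$ is harmonic, because both $\omega'$ and $*\omega'=(\omega')^{n-1}/(n-1)!$ are closed. Its coefficients are therefore constant. Hence $J'$ is parallel, and so integrable. As in Lemma \ref{lem:closed}, we get $[Z'_j,Z'_p]=0$, which is $\clubsuit$.
\end{proof}

\subsection{Asymptotically semiflat families}
In \cite{HY}, the Hilbert spaces are compared by pulling back functions along equivariant Gromov-Hausdorff approximations of the circle bundle of $L$. We check that, for an asymptotically semiflat family, $\Phi_s$ is a comparison map of that kind. Nothing above depends on this.

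Let $\ell$ be the least level at which $b\in B_k$ is a Bohr-Sommerfeld point, so that $\ell$ divides $k$. Our frame of $L^k$ is a power of a frame of $L^\ell$ in which $\nabla=d-\ii\ell\,x\cdot d\theta$. For a unit vector in $L$, let $e^{\ii t}$ be the coordinate of its $\ell$-th power in that frame. The metric on the circle bundle is $\hat g_s=(dt/\ell-x\cdot d\theta)^2+g_s$, where
\[
g_s=s\,|Q^{1/2}d\theta|^2+s^{-1}\big|Q^{-1/2}\big(dx-s(\re A)d\theta\big)\big|^2.
\]
Semiflatness gives $Q^b=N$, so $w$ may be taken real. Put $\Lambda=\re(M^{-1})$, $y'=x/\sqrt s-\sqrt s\,w(\theta)$, and
\[
z=\Theta^{-1/2}y',\qquad \tau=t-\tfrac\ell2\,y'\cdot\Lambda y',\qquad
\vartheta=\Theta^{1/2}(\sqrt s\,d\theta-\Lambda\,dy').
\]
We have $\Theta\Lambda=(\re M)N^{-1}$ and $\Lambda\Theta\Lambda+\Theta^{-1}=N^{-1}$. With \eqref{eq:w}, this gives, for bounded $z$,
\[
\hat g_s=\big(1+O(\sqrt s)\big)\big\{(d\tau/\ell-z\cdot\vartheta)^2+|\vartheta|^2+|dz|^2\big\}.
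\]
For the metric in braces, $(z,e^{\ii\tau})$ is an equivariant Riemannian submersion onto the limit space of \cite{HY},
\[
\Big(\R^n\times S^1,\ |dz|^2+\frac{d\tau^2}{\ell^2(1+|z|^2)}\Big).
\]
Its fibers are connected, by the minimality of $\ell$, and have diameter $O(\sqrt s)$. It sends the volume measure to a constant multiple of $dz\,d\tau$. So it is an approximation of the required kind. It remains one when $y'$ is replaced by $x/\sqrt s$, which moves it by $O(\sqrt s)$. After this replacement, the function $p(z)e^{-k|z|^2/2-\ii k\tau/\ell}$, which represents $p\in H^k$ in \cite{HY}, pulls back to the section $\Phi_sW_bp$, up to the constant that normalizes the measure.

\end{document}
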